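# Phases of symmetric spin chains under measurement and feedforward

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the phases of spin chains with a finite on-site symmetry group $G$ under symmetric circuits, symmetric measurements and feedforward. The answer was known for nilpotent $G$. If the number of measurement rounds is unrestricted, all phases merge at logarithmic depth, for every $G$. If it is bounded, then even at depth $n^{o(1)}$ the phases are the conjugacy classes of pairs $(P,[\mu])$, where $P\subset G$ is perfect and $[\mu]\in H^2(P,U(1))$. In particular, bounded-round protocols merge all phases exactly when $G$ is solvable, and they cannot remove the $SO(3)$ Haldane phase.

## 1 Introduction

Gapped spin chains with an on-site symmetry $G$ are classified by an unbroken subgroup $H$ and a class in $H^2(H,U(1))$ [CGW, SPC]. Measurements with feedforward connect phases that shallow circuits cannot connect [PSC]. Gunn, Styliaris, Kraft and Kraus asked what survives when the measurements must also respect the symmetry [G1]. They proved that nothing survives for abelian $G$, and later extended this to nilpotent $G$ [G2]. In [G1] they posed two problems: the case of general non-abelian groups, and lower bounds on the depth. Here we determine the phases for every finite group and prove such lower bounds.

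The lower bound has a parallel in Ogata's work on boundary states [O]. There, a state that looks like a bulk state away from a boundary receives a copy of the localized operators of the bulk. The half-braiding of the copy is then fixed by moving an excitation to infinity. Our proof has two loosely analogous steps at finite size, with the measurement outcomes far from a block in the role of the boundary. We replace these outcomes by a locally made guess under which the block looks the same, and transport the string operators of the guessed state to the true state. Moving end points apart shows that the transported strings differ from the true ones by central factors. These factors cancel in commutators.

### 1.1 Setting

Fix a finite group $G$. The sites $0,\dots,n-1$ form a ring. Each site carries $\mathbb C[G]$, with $G$ acting by left multiplication. It also carries an *ancilla*, a finite-dimensional unitary representation of $G$ prepared in an invariant vector. We write $u_g(I)$ for the action on a set $I$ of sites.

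A register is *neutral* if $G$ acts trivially on it. A gate is *symmetric* if it commutes with the action of each $g$ up to a phase. The letter $C$ and the constants in $O(\cdot)$ depend only on $G$.

A *label* is a pair $(H,\mu)$ of a subgroup $H\subset G$ and a normalized $U(1)$-valued 2-cocycle on $H$. Restrictions of $\mu$ keep the same name. Choose unitaries with $V_gV_h=\mu(g,h)V_{gh}$. For $\mathbf g\in G^n$ put $d_x=g_x^{-1}g_{x+1}$. If all $d_x$ lie in $H$, define a phase by
$$V_{d_0}V_{d_1}\cdots V_{d_{n-1}}=\theta_\mu(\mathbf g)\,1 .$$
The fixed point state with label $(H,\mu)$ [CGLW] is the unit vector
$$\Psi_{H,\mu}\propto\sum_{\mathbf g:\ d_x\in H\text{ for all }x}\theta_\mu(\mathbf g)\,|\mathbf g\rangle .$$
Thus $\Psi_{G,1}$ is a product state and $\Psi_{\{e\},1}$ is a GHZ state.

**Definition 1.1.** A *shot* is a circuit of symmetric nearest-neighbour gates, followed by on-site projective measurements with $G$-invariant projections. A *protocol with $T$ shots* consists of $T$ shots and one last circuit. Everything may depend arbitrarily on all earlier outcomes. The protocol has *size* $s\ge2$ if each circuit has depth at most $s$ and each site, including its ancilla, has dimension at most $2^s$.

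Let $\phi_z$ be the unnormalized output for the outcomes $z$. For each $z$, the protocol names a joint eigenspace of $G$ in each ancilla. Let $\Pi_z$ project onto the target state tensored with these eigenspaces. The *fidelity* is $F=\sum_z\|\Pi_z\phi_z\|^2$.

Physically, the ancillas may be thrown away only when they carry no non-abelian charge. The framework of [G1] allows polylogarithmic total depth and requires $F\to1$. Symmetric circuits of polylogarithmic depth are free in that framework, so, as in [G1], we treat one representative of each label.

**Definition 1.2.** We write $(K,\nu)\preceq(H,\mu)$ if there is $b\in G$ such that $b^{-1}Kb\subset H$ and the cocycle $(k,l)\mapsto\mu(b^{-1}kb,b^{-1}lb)$ on $K$ is cohomologous to $\nu$. If also $b^{-1}Kb=H$, the two labels are *conjugate*.

### 1.2 Results

Put $H^{(0)}=H$ and $H^{(t+1)}=[H^{(t)},H^{(t)}]$. This series ends at the largest perfect subgroup $H^{(\infty)}$ of $H$. Our first theorem says that $T$ shots cannot create order on $H'^{(T)}$.

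**Theorem 1.3.** Suppose a protocol with $T$ shots and size $s$ takes $\Psi_{H,\mu}$ to $\Psi_{H',\mu'}$ with fidelity $F>0$. If $(H'^{(T)},\mu')\not\preceq(H,\mu)$, then, with $\tau=T+1$,
$$\log n\le C\tau\Big(\log s+\tau\log\frac{2\tau}{F}\Big).$$

**Theorem 1.4.** There are protocols with $F=1$, which leave the ancillas unentangled, for the following tasks.

1. $\Psi_{H,\mu}\to\Psi_{N,\mu}$ for $N$ normal in $H$, with one shot and size $O(1)$.
2. $\Psi_{N,\mu}\to\Psi_{H,\mu}$ for $N$ normal in $H$ with $H/N$ abelian, with one shot and size $O(1)$.
3. $\Psi_{H,\mu}\to\Psi_{H',\mu'}$ for any two labels and any integer $m\ge2$, with $1+4\lceil\log_m n\rceil$ shots and size $O(m)$.

**Corollary 1.5.**

1. For every finite $G$, all labels are equivalent in the sense of [G1], at total depth $O(\log n)$.
2. Two labels can be converted into each other with a bounded number of shots, size $n^{o(1)}$ and $F\to1$ if and only if $(H^{(\infty)},\mu)$ and $(H'^{(\infty)},\mu')$ are conjugate. There is a single class if and only if $G$ is solvable.
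3. Let $(H'^{(\infty)},\mu')\not\preceq(H,\mu)$, and let $F$ be bounded below. For each fixed $T\ge5$, the least size of a protocol from $\Psi_{H,\mu}$ to $\Psi_{H',\mu'}$ is $n^{\Theta(1/T)}$. At polylogarithmic size, $\Omega(\sqrt{\log n/\log\log n})$ shots are needed.

**Example 1.6.** For $G=S_3$, the passage from the GHZ state to the product state takes exactly two shots at size $n^{o(1)}$. For $G=A_5$, three bounded-shot phases remain: the GHZ state, the product state and the nontrivial symmetry-protected state.

**Example 1.7.** Put two spins $\frac12$ on each site. The Haldane fixed point has singlets on the bonds, and the trivial state has singlets on the sites. The proof of Theorem 1.3 uses the states only through their bounded Schmidt rank and Lemma 2.5. That lemma holds for the Haldane state, with $O$ the spin-$\frac12$ action on the left spin of site $0$. An $SO(3)$-symmetric protocol is symmetric under the perfect subgroup $A_5$, on which the spin-$\frac12$ cocycle is nontrivial. Hence a bounded number of shots of size $n^{o(1)}$ converts neither state into the other, even with a small constant fidelity.

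### 1.3 Comparison with earlier work

The closest results are [G1, G2], which construct protocols for nilpotent groups. Theorem 1.4 covers all finite groups. Its ingredients are known: gauging abelian groups by measurement [TVV, BKKK], and hierarchical circuits joined by teleportation [LLKH]. The point here is that they can be run on neutral registers, where the symmetry imposes no restriction. Related constructions for dualities appear in [LDWV].

String order is known to obstruct symmetric unitary circuits [HC] and strongly symmetric channels [dGTS]. Those arguments do not cover feedforward, under which the end points of a string may depend on outcomes from the whole chain. Proposition 3.3 removes this dependence. Its use of the chain rule is borrowed from work on quantum Darwinism [BPH].

We do not close the gap between the lower and upper bounds on the number of shots. We also leave open continuous groups with an unrestricted number of shots.

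## 2 String operators

We begin by describing a protocol as a unitary process. Give each site $T$ neutral *record* registers $R_1,\dots,R_T$ in the state $|0\rangle$. Replace the $t$-th measurement by the on-site symmetric gate that writes its outcome into $R_t$. We obtain unit vectors
$$\Phi_t=U_t\Phi_{t-1},\qquad 1\le t\le\tau,$$
where $\Phi_0$ is the input. Each $U_t$ is a circuit of depth at most $s+1$, controlled by $R_1,\dots,R_{t-1}$.

An operator has *level $t$* if it has the form $\bigoplus_zA_z$. Here $z$ runs over the values of $R_1,\dots,R_t$ on the whole ring, and $A_z$ acts on the other registers. The operator is *supported in $X$* if every $A_z$ is. So it may consult the first $t$ records everywhere at no cost.

**Lemma 2.1.** Let $1\le t\le T$, let $X$ be an interval, and put $\kappa=7\tau s^2$. There is a projection $P_X$ of level $t$, supported in $X$, with $P_X\Phi_t=\Phi_t$. Each $P_{X,z}$ commutes with all $u_g(X)$, has rank at most $2^\kappa$ on $X$, and depends on $R_t$ only through its values in $X$.

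*Proof.* The input has Schmidt rank at most $|G|^2$ between $X$ and its complement, by the form of $\Psi_{H,\mu}$ in the proof of Lemma 2.5. A layer of gates multiplies this rank by at most $2^{4s}$, and on-site operations do not increase it.

Fix the values of $R_1,\dots,R_{t-1}$. On $X$, the corresponding component of $\Phi_t$ is supported in a space of dimension at most $|G|^22^{4Ts^2}$. Contract this space with the value of $R_t$ in $X$, and take the span of its translates under $G$. Since $|G|\le2^s$, the result has dimension at most $2^\kappa$. ∎

**Definition 2.2.** A *cut* is an integer in $J_0=[n/4,3n/4]$. A *string* for $g$ at the cut $c$, of width $w$ with $1\le w<n/4$, is a unitary $u_g([0,c))W$ with $W$ supported in the *window* $[c-w,c+w)$.

A *$(K,\mu)$-family* on an interval $J\subset J_0$ consists of strings $S^c_g$, for $g\in K$ and $c\in J$, of a common width and level, with $S^c_e=1$. Its *error* on a unit vector $\psi$ is
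$$\mathcal E_J(S,\psi)=\mathbb E\,\big\|S^c_gS^{c'}_h\psi-\mu(g,h)S^{c''}_{gh}\psi\big\|^2 ,$$
where $g,h\in K$ and $c,c',c''\in J$ are independent and uniform.

Small error means that the symmetry, applied to an interval, can be undone near its right end and leaves a $\mu$-representation at its left end. We have $\mathcal E_J(S,\psi)=\langle\psi,L\psi\rangle$ with
$$L=2-2\operatorname{Re}\mathbb E\,\overline{\mu(g,h)}\,S^{c''*}_{gh}S^c_gS^{c'}_h,\qquad 0\le L\le4 .$$
Each product in this average is supported in the smallest interval containing the three windows, because $u_{gh}^*u_gu_h=1$ to their left.

Let $\beta_g$ be conjugation by the global symmetry. Suppose $A$ is a string for $g$ at $c$, and $B$ is a string of the same level whose window lies to the left of that of $A$. Then
$$AB=\beta_g(B)A. \tag{2.1}$$
In particular, a string for $e$ commutes with all strings to its left.

When an error parameter $\varepsilon$ is given, $\xi\approx\xi'$ for random vectors will mean $\mathbb E\|\xi-\xi'\|^2\le C\varepsilon$.

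**Lemma 2.3.** Let $\mathcal E_J(S,\psi)\le\varepsilon$. Let $c_0,\dots,c_r$ be random cuts with any joint law, each with density $O(1)$ relative to the uniform law on $J$, and let $r=O(1)$. If $V_{g_1}\cdots V_{g_r}=\lambda V_{g_1\cdots g_r}$, then
$$S^{c_1}_{g_1}\cdots S^{c_r}_{g_r}\psi\approx\lambda S^{c_0}_{g_1\cdots g_r}\psi .$$

*Proof.* The terms with $h=e$ in the error allow us to exchange the cut of the rightmost factor with a fresh, independent, uniform cut. Once that cut is fresh, the general term merges the two rightmost factors into one, again at a fresh cut. Repeat this, and finally exchange the fresh cut with $c_0$. ∎

The next lemma is the counterpart of the uniqueness of the half-braiding in [O].

**Lemma 2.4.** Let $S,S'$ be $(K,\mu)$-families on $J$ of the same level and of width $w\le\varepsilon|J|$. Suppose both have error at most $\varepsilon$ on $\psi$. Then $S^c_k\psi\approx S'^c_k\psi$ for every $k\in[K,K]$, with $c$ uniform in $J$.

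*Proof.* Write $k$ as a product of commutators. This gives $k=g_1\cdots g_r$ with $r=O(1)$, where some permutation of the letters has product $e$.

We may assume $|J|$ is large, since otherwise $\varepsilon$ is bounded below. Divide $J$ into $2r+1$ nearly equal intervals. Choose $c_0<c_1<\dots<c_{2r}$ by taking one cut uniformly from each. Their windows are disjoint except with probability $O(\varepsilon)$, and that event is absorbed in $\approx$.

The unitary $Z^c_h=S^c_hS'^{c*}_h$ is a string for $e$. Let $i_1<\dots<i_p$ be positive indices, and let $h=h_1\cdots h_p$. By (2.1),
$$S^{c_{i_1}}_{h_1}\cdots S^{c_{i_p}}_{h_p}=\big(Z^{c_{i_1}}_{h_1}\cdots Z^{c_{i_p}}_{h_p}\big)\,S'^{c_{i_1}}_{h_1}\cdots S'^{c_{i_p}}_{h_p}.$$
Apply both sides to $\psi$ and use Lemma 2.3 for each family, with the same phase $\lambda$. As $S'^{c_0}_h$ commutes with the bracket, we get
$$Z^{c_{i_1}}_{h_1}\cdots Z^{c_{i_p}}_{h_p}\psi\approx\xi_h:=S'^{c_0*}_hS^{c_0}_h\psi. \tag{2.2}$$

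The case $p=1$ shows that $Z^{c_i}_h\psi\approx Z^{c_j}_h\psi$ for $i,j\ge1$. Operators $Z$ at different cuts commute. Hence any factor on the left of (2.2) can be moved to an unused cut.

Move the letters $g_1,\dots,g_r$ from $c_1,\dots,c_r$ to $c_{r+1},\dots,c_{2r}$, in the permuted order. Then (2.2) gives $\xi_k\approx\xi_e=\psi$, that is, $S^{c_0}_k\psi\approx S'^{c_0}_k\psi$. Lemma 2.3 replaces $c_0$ by a uniform cut. ∎

The proof uses only (2.1) and Lemma 2.3, so it remains valid if we add further classical control registers.

We turn to the fixed point states. Let $\phi$ be the normalized part of $\Psi_{H,\mu}$ in which all $g_x$ lie in $H$. Then $\Psi_{H,\mu}$ is the uniform superposition of the $|G:H|$ orthogonal translates of $\phi$ under the global symmetry. We call these translates *branches*.

**Lemma 2.5.** There are a subspace $\mathcal V\ni\phi$, a unitary $\mu$-representation $O$ of $H$ on $\mathcal V$, and an $(H,\mu)$-family $Q$ of width $2$ with $Q^c_k|_{\mathcal V}=O_k$. All unit vectors in $\mathcal V$ give the same state on the sites $2,\dots,n-3$. In this state, operators at distance greater than $2$ are uncorrelated.

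*Proof.* We work on $\mathbb C[H]^{\otimes n}$ and extend local unitaries by the identity. Let $B_x$ be the diagonal gate $\mu(g_{x-1},d_{x-1})$ on the sites $x-1,x$, and put $D=\prod_xB_x$. Multiplying the definition of $\theta_\mu$ on the left by $V_{g_0}$ gives $\phi=D|+\rangle^{\otimes n}$, where $|+\rangle$ is the uniform superposition over $H$.

Put $\lambda_k|g\rangle=\mu(k,g)|kg\rangle$. This is a $\mu$-representation. The cocycle identity reads
$$\frac{\mu(g_x,d_x)}{\mu(kg_x,d_x)}=\frac{\mu(k,g_x)}{\mu(k,g_{x+1})},$$
and the product over the bonds inside $[0,c)$ telescopes. Therefore
$$D^*u_k([0,c))D=\big(B_0^*\lambda_k^{(0)}B_0\big)\;u_k([1,c-1))\;E^c_k,\qquad E^c_k=B_c^*\,\overline{\lambda_k}^{(c-1)}B_c .$$

Set $Q^c_k=u_k([0,c))\,DE^{c*}_kD^*$. Let $\mathcal V$ be the image under $D$ of the vectors that equal $|+\rangle$ on the sites $1,\dots,n-2$. On $\mathcal V$, the string $Q^c_k$ acts as $O_k=DB_0^*\lambda^{(0)}_kB_0D^*$. The statements on correlations hold because $D$ enlarges supports by at most one site on each side. ∎

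Conversely, the input carries no other string order.

**Lemma 2.6.** There is $\delta\in(0,1)$, depending only on $G$, with the following property. Let $S$ be a $(K,\nu)$-family on $J_0$ of level $0$ and width $w\le\delta a^2n$. Let $\psi$ be a unit vector with $\mathcal E_{J_0}(S,\psi)\le\delta a^2$ and $|\langle\psi,\Phi_0\rangle|\ge a$. Then $(K,\nu)\preceq(H,\mu)$.

*Proof.* We suppress the ancillas and records, which are in an invariant product state. Some branch has overlap at least $a/\sqrt{|G|}$ with $\psi$. After conjugating $\psi$, $S$ and $(K,\nu)$ by a global symmetry, we may assume that this branch is $\phi$.

Put $\bar S_g=\mathbb E_cS^c_g$ and $M_{g,h}=\bar S_{gh}^*\bar S_g\bar S_h$. Since $M_{g,h}$ is a contraction,
$$\|M_{g,h}^*\psi-\overline{\nu(g,h)}\psi\|^2\le2-2\operatorname{Re}\overline{\nu(g,h)}\langle\psi,M_{g,h}\psi\rangle\le|K|^2\delta a^2 .$$
Hence
$$|\langle\psi,(M_{g,h}-\nu(g,h))\phi\rangle|\le C\sqrt\delta\,a. \tag{2.3}$$

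Suppose $g\in K\setminus H$. If a site lies between the windows of $c$ and $c'$, then $S^c_g\phi\perp S^{c'}_g\phi$, because the spin there is in $H$ for one vector and in $gH$ for the other. Thus $\|\bar S_g\phi\|^2=O(w/n)$. For small $\delta$ this contradicts (2.3) with $h=e$. So $K\subset H$.

For $g\in K$, the unitary $Z^c_g=S^c_gQ^{c*}_g$ is supported near $c$. Put $\zeta_g=\mathbb E_c\langle\phi,Z^c_g\phi\rangle$. For a unit vector $\xi\in\mathcal V$ we have
$$S^c_g\xi=Z^c_gO_g\xi,\qquad S^{c*}_g\xi=(Q^{c*}_gZ^{c*}_gQ^c_g)\,O_g^*\xi .$$
The bracket is also supported near $c$, and its expectation in $\mathcal V$ is that of $Z_g^{c*}$. By Lemma 2.5, the averages over $c$ of these local operators have variance $O(w/n)$.

So, up to errors $O(\sqrt{w/n})$, the operators $\bar S_g$ and $\bar S_g^*$ act on $\mathcal V$ as $\zeta_gO_g$ and $\overline{\zeta_g}O_g^*$. Substituting in (2.3) gives
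$$|\overline{\zeta_{gh}}\,\zeta_g\zeta_h\,\mu(g,h)-\nu(g,h)|\le C\sqrt\delta .$$
For small $\delta$, Lemma A.3 shows that $\mu$ and $\nu$ are cohomologous on $K$. ∎

## 3 A transport of strings across a measurement

We now move a family backwards through one shot. Errors in this section are taken on $J_0$ unless another interval is indicated. The unitary part of a shot only widens the strings.

**Lemma 3.1.** Let $S$ have level $t-1$ and width $w$, with $w+s+1<n/4$. There is a family of level $t-1$ and width $w+s+1$ whose error on $U_t^*\psi$ equals that of $S$ on $\psi$.

*Proof.* Let $U'$ be $U_t$ with the gates on the bond $(n-1,0)$ left out. The gates are symmetric, so $U'^*S^c_gU'$ is a string of width $w+s+1$, with any phases absorbed into its end point. The light cone of $L$ avoids the omitted gates, so $U'^*LU'=U_t^*LU_t$. ∎

A vector with small error need not share the small entanglement of $\Phi_t$. The next lemma repairs this.

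**Lemma 3.2.** Let $S$ have level $t\in[1,T]$ and width $w$. Let $\psi$ be a unit vector with error at most $\varepsilon$ and $|\langle\psi,\Phi_t\rangle|\ge a$. Let $\sqrt\varepsilon\le\eta\le a/2$. Then there is a unit vector $\psi'$ such that, for every interval $X\subset[0,n)$,
$$|\langle\psi',\Phi_t\rangle|\ge a-\eta,\qquad\mathcal E(S,\psi')\le\frac{C\varepsilon}{a^2\eta^2},\qquad\|(1-P_X)\psi'\|\le\frac{C(|X|+w)}{a\varepsilon n}.$$

*Proof.* Put $M=1-L/4$, $q=\lfloor\eta^2/\varepsilon\rfloor$ and $\psi'=M^q\Phi_t/\|M^q\Phi_t\|$.

For $x\in[0,1]$ we have $(1-(1-x)^q)^2\le qx$. Hence $\|M^q\psi-\psi\|\le\eta$, and so $\|M^q\Phi_t\|\ge a-\eta$. Since $M^q\ge M^{2q}$, the overlap of $\psi'$ with $\Phi_t$ is at least $\|M^q\Phi_t\|$. The bound on the error follows from $4x(1-x)^{2q}\le2/q$.

A product of strings whose windows avoid $X$ acts on $X$ as some $u_g(X)$, so it commutes with $P_X$. Thus $\|[P_X,M]\|=O((|X|+w)/n)$. The last bound follows from $P_X\Phi_t=\Phi_t$ and $q\le1/\varepsilon$. ∎

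The following proposition is the main step. It lowers the level at the price of one step in the derived series.

**Proposition 3.3.** Let $S$ be a $(K,\mu)$-family of level $t\in[1,T]$ and width $w$, with error at most $\varepsilon\le1/2$ on a unit vector $\psi$. Put
$$\ell=\lceil4w/\varepsilon\rceil,\qquad p=\lceil\kappa/\varepsilon^2\rceil,\qquad w'=p\ell .$$
Assume that $w'\le\varepsilon n/10$, and that $\|(1-P_X)\psi\|\le\varepsilon$ for all intervals $X\subset[0,n)$ of $w'$ sites. Then there is a $([K,K],\mu)$-family $\tilde S$ of level $t-1$ and width $w'$ with error at most $C\varepsilon$ on $\psi$.

*Proof.* *Step 1: blocks.* Cover all but $O(w')$ sites of $[n/4,3n/4]$ by disjoint intervals $X$ of $w'$ sites contained in it. Divide each $X$, from left to right, into blocks $X_1,\dots,X_p$ of $\ell$ sites.

Let $J_j$ be the set of cuts whose windows lie in $X_j$. Then $w\le\varepsilon|J_j|$, and these sets miss only a fraction $O(\varepsilon)$ of $J_0$. By Lemma 2.3, the average of $\varepsilon_j:=\mathcal E_{J_j}(S,\psi)$ over all blocks is $O(\varepsilon)$.

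*Step 2: a local guess of the record.* Fix $X$. Let $\mathsf Z$ be the full value of $R_1,\dots,R_t$. Let $\mathsf Y$ consist of $R_1,\dots,R_{t-1}$ everywhere and $R_t$ in $X$. Regard both as classical variables, and let $X_j$ also denote the remaining registers of the block.

In the normalized state $P_X\psi$, put $I_j=I(\mathsf Z:X_j\mid X_{>j}\mathsf Y)$. The chain rule and Lemma 2.1 give
$$\sum_jI_j=I(\mathsf Z:X\mid\mathsf Y)\le S(X\mid\mathsf Y)\le\kappa .$$
So the average of $\sqrt{I_j}$ over $j$ is at most $\varepsilon$.

Lemma A.1 provides a POVM $(E_{z'})$ on $X_{>j}$, controlled by $\mathsf Y$, whose outcome $z'$ is a guess for $\mathsf Z$. In the state $\psi$, the joint state of the guess and $X_j$ is within $O(\sqrt{I_j}+\varepsilon)$ of the joint state of $\mathsf Z$ and $X_j$, in trace norm. In this sense the block looks the same under the guessed record as under the true one.

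*Step 3: transport.* Define an isometry by $\mathcal R\xi=\bigoplus_{z'}E_{z'}^{1/2}\xi$. On its target space we have two families on $J_j$.

The first is $S$, controlled by the true record. It commutes with $\mathcal R$, because $X_{>j}$ lies to the right of its support. Its error on $\mathcal R\psi$ is therefore $\varepsilon_j$.

The second is $S'^c_g=\bigoplus_{z'}S^c_{g,z'}$, which applies the string prescribed for the guessed record. For each record, the operator $L$ on $J_j$ is supported in $X_j$ and has norm at most $4$. By Step 2, the error of $S'$ on $\mathcal R\psi$ is at most $\varepsilon_j+O(\sqrt{I_j}+\varepsilon)$.

Lemma 2.4 now gives, for $k\in[K,K]$,
$$\mathbb E_{c\in J_j}\|S'^c_k\mathcal R\psi-\mathcal RS^c_k\psi\|^2\le C(\varepsilon_j+\sqrt{I_j}+\varepsilon). \tag{3.1}$$

Write $S^c_{k,z'}=u_k([0,c))W_{z'}$. The contraction $\sum_{z'}W_{z'}\otimes E_{z'}$ is supported in $X$ and is controlled by $\mathsf Y$ alone. For each value of $\mathsf Y$, choose a unitary $\tilde W$ in its polar decomposition. Set $\tilde S^c_k=u_k([0,c))\tilde W$, and use $\tilde W=1$ at the cuts outside all $J_j$.

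These strings read $R_t$ only inside $X$, so they have level $t-1$ and width $w'$. They also have level $t$. Lemma A.2 and (3.1), averaged over all blocks, give
$$\tilde S^c_k\psi\approx S^c_k\psi\qquad(k\in[K,K],\ c\text{ uniform in }J_0). \tag{3.2}$$

*Step 4: the relations.* Let $c,c',c''$ be independent and uniform, and put $\hat c=\lfloor(c+\min J_0)/2\rfloor$. The law of $\hat c$ has bounded density. Except with probability $O(\varepsilon)$, we have $c-\hat c\ge2w'$. For $g,h\in[K,K]$, equations (3.2) and (2.1) and Lemma 2.3 yield
$$\tilde S^c_g\tilde S^{c'}_h\psi\approx\tilde S^c_gS^{\hat c}_h\psi\approx\beta_g(S^{\hat c}_h)\tilde S^c_g\psi\approx\beta_g(S^{\hat c}_h)S^c_g\psi\approx S^c_gS^{\hat c}_h\psi\approx\mu(g,h)\tilde S^{c''}_{gh}\psi .$$
This is the claimed bound on the error. ∎

## 4 The lower bound

*Proof of Theorem 1.3.* Put $a=\sqrt{F/|G|}$ and $\eta=a/(2\tau)$. For a large constant $C_1$, depending only on $G$, put
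$$\Gamma=\frac{C_1\tau^2}{a^4},\qquad\varepsilon_t=\frac{\delta a^2}{4}\,\Gamma^{-t},\qquad w_t=\big(C_1\kappa\,\varepsilon_T^{-3}\big)^{\tau-t}.$$
Suppose that
$$n\ge\frac{C_1w_0}{a\,\varepsilon_T^2}. \tag{4.1}$$
We show that $(H'^{(T)},\mu')\preceq(H,\mu)$.

The vector $\Phi_\tau$ has overlap $\sqrt F$ with the normalization of $\bigoplus_z\Pi_z\phi_z$. It therefore has overlap at least $a$ with one branch of that vector. Replacing $(H',\mu')$ by a conjugate, we may take this to be the branch in Lemma 2.5.

On the ancillas, $u_g([0,c))$ acts by a phase that depends only on $g$, $c$ and the record. Dividing $Q^c_g$ by this phase gives an $(H',\mu')$-family of level $T$ with zero error on that branch.

We claim that for $t=T,\dots,0$ there are:

- an $(H'^{(T-t)},\mu')$-family of level $t$ and width at most $w_t$;
- a unit vector on which it has error at most $\varepsilon_t$, and whose overlap with $\Phi_t$ is at least $a-(T-t)\eta\ge a/2$.

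For $t=T$, apply Lemma 3.1 to $U_\tau$.

Assume the claim for some $t\ge1$. Then $\sqrt{\varepsilon_t}\le\eta\le a/4$, so Lemma 3.2 applies. It lowers the overlap by at most $\eta$, and gives error at most
$$\varepsilon:=\frac{C\tau^2\varepsilon_t}{a^4}=\frac C{C_1}\,\varepsilon_{t-1}.$$
We may take $C\ge1$, so that $\varepsilon\ge\varepsilon_T$. The width $w'$ in Proposition 3.3 is $O(\kappa w_t/\varepsilon^3)$, and so $w'+s+1\le w_{t-1}$.

By (4.1) and the last bound of Lemma 3.2, both hypotheses of that proposition hold. We obtain a family for $H'^{(T-t+1)}$ of level $t-1$, with error $C\varepsilon\le\varepsilon_{t-1}$. Lemma 3.1, applied to $U_t$, completes the induction.

At $t=0$, Lemma 2.6 applies with overlap $a/2$, and gives $(H'^{(T)},\mu')\preceq(H,\mu)$.

Under the hypothesis of the theorem, (4.1) must therefore fail. Take logarithms, and use $\log\kappa=O(\log(\tau s))$ and $\log(1/\varepsilon_T)=O(\tau\log(2\tau/F))$. This gives the stated inequality. ∎

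## 5 Protocols

Three kinds of gates commute exactly with the symmetry: right multiplications on $\mathbb C[G]$, operations on neutral registers, and either of these controlled by the differences $d_x$. We use no others. Tensor powers of $\mathbb C[G]$ contain neutral subspaces of any dimension, so the ancillas can be copies of the physical site, as in [G1].

**Lemma 5.1.** Let $b_x\in H$, and put $g'_x=g_xb_x$. Then $\theta_\mu(\mathbf g')/\theta_\mu(\mathbf g)$ is a product of phases $\gamma(b_x,d_x,b_{x+1})$.

*Proof.* Define $\gamma$ by $V_{b_x^{-1}d_xb_{x+1}}=\gamma\,V_{b_x}^*V_{d_x}V_{b_{x+1}}$, and multiply around the ring. ∎

We can therefore follow a right multiplication by nearest-neighbour phase gates that restore the amplitude $\theta_\mu$. We always do so below. The elements $b_x$ may be held in neutral registers.

*Proof of Theorem 1.4.* Put $A=H/N$.

(1) Copy $d_xN\in A$ into a neutral register and measure it. The outcomes multiply to the identity around the ring. So there are $b_x\in H$ with $b_x^{-1}d_xb_{x+1}\in N$ for all $x$, and they can be computed from the outcomes. Right multiplication by $b_x$ gives $\Psi_{N,\mu}$.

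(2) For now, let $A$ be arbitrary. Choose a section $\sigma:A\to H$. Prepare neutral registers $a_x$ in the uniform superposition over $A$, and multiply $g_x$ on the right by $\sigma(a_x)$. This turns $\Psi_{N,\mu}$ into a multiple of
$$\sum_{\mathbf g:\ d_x\in H}\theta_\mu(\mathbf g)|\mathbf g\rangle\otimes\sum_{a\in A}|ap_0,ap_1,\dots,ap_{n-1}\rangle,\qquad p_x=d_0\cdots d_{x-1}N. \tag{5.1}$$
It remains to disentangle the second factor.

If $A$ is abelian, measure each $a_x$ in the basis of characters. The outcomes $\chi_x$ multiply to $1$, and they leave the phase
$$\prod_x\overline{\chi_x}(p_x)=\prod_y\Big(\prod_{x>y}\overline{\chi_x}\Big)(d_yN).$$
Nearest-neighbour gates remove it.

(3) By (1), one shot takes $\Psi_{H,\mu}$ to $\Psi_{\{e\},1}$. Next prepare (5.1) for $(H',\mu')$, with $N=\{e\}$. Copy each $d_x$ into a neutral register $\delta_x$, so that $a_{x+1}=a_x\delta_x$.

Divide the pairs $(a_x,\delta_x)$ into consecutive groups of at most $m$. In each group, perform one reversible operation with two effects:

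- it resets every $a_x$ but the first to $e$, which is possible because the first $a_x$ and the $\delta_x$ determine them;
- it replaces the first $\delta_x$ by the ordered product of the $\delta_x$ in the group.

The first pairs of the groups again satisfy the same relation. Repeat the procedure on them. After $\lceil\log_mn\rceil$ stages, every $a_x$ with $x\ne0$ equals $e$, and $a_0$ is in the uniform superposition, independently of $\mathbf g$. Undo the changes to the $\delta_x$ in reverse order, and erase the $\delta_x$ using the $d_x$. The chain is now in the state $\Psi_{H',\mu'}$.

At each stage, different groups occupy disjoint intervals, and each has at most $2m$ neutral registers. Teleport these registers to the first site of the interval, apply the operation, and teleport them back. Each teleportation uses neutral Bell pairs on the bonds, on-site Bell measurements and one correction. A stage thus takes two shots and $O(m)$ reusable qudits per site. There are $2\lceil\log_mn\rceil$ stages in all. ∎

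*Proof of Corollary 1.5.* Part (1) is Theorem 1.4(3) with $m=2$.

For (2), suppose first that the two conversions exist. Theorem 1.3 gives $(H'^{(\infty)},\mu')\preceq(H,\mu)$. A perfect subgroup of $H$ lies in $H^{(\infty)}$, so $(H'^{(\infty)},\mu')\preceq(H^{(\infty)},\mu)$. The reverse relation holds as well. The two groups then have the same order, and the labels are conjugate.

Conversely, Theorem 1.4(1) takes $(H,\mu)$ to $(H^{(\infty)},\mu)$. Conjugate labels are related by a constant right multiplication and phase gates in the $d_x$. Theorem 1.4(2) then climbs the derived series from $H'^{(\infty)}$ to $H'$. Finally, $G$ has no nontrivial perfect subgroup exactly when it is solvable.

In (3), the hypothesis of Theorem 1.3 holds for every $T$, which gives both lower bounds. The upper bound is Theorem 1.4(3) with $m=\lceil n^{1/r}\rceil$ and $r=\lfloor(T-1)/4\rfloor$. ∎

## Appendix A Auxiliary lemmas

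Entropies are measured in bits.

**Lemma A.1.** Let $\rho$ be a state on $AB\mathsf Z$ with $\mathsf Z$ classical. There is a POVM on $B$ such that the joint state of $A$ and the outcome is within $2\sqrt{I(A:\mathsf Z\mid B)}$ of $\rho_{A\mathsf Z}$ in trace norm.

*Proof.* By [FR, Theorem 5.1], there is a channel $B\to B\mathsf Z$ that takes $\rho_{AB}$ to a state $\rho'$ with $\|\sqrt\rho\sqrt{\rho'}\|_1\ge2^{-I(A:\mathsf Z|B)/2}$. Hence $\|\rho-\rho'\|_1\le2\sqrt{I(A:\mathsf Z\mid B)}$. Discard $B$ and measure $\mathsf Z$. ∎

**Lemma A.2.** Let $\mathcal R$ be an isometry between finite-dimensional spaces, and let $W$ be a unitary on its target. Write $B=\mathcal R^*W\mathcal R=\tilde W|B|$ with $\tilde W$ unitary. Then $\|\tilde W\psi-\xi\|\le2\|W\mathcal R\psi-\mathcal R\xi\|$ for all $\psi,\xi$.

*Proof.* Put $r=\|W\mathcal R\psi-\mathcal R\xi\|$. Then $\|B\psi-\xi\|\le r$, and
$$\|(\tilde W-B)\psi\|^2\le\|\psi\|^2-\|B\psi\|^2=\|(1-\mathcal R\mathcal R^*)W\mathcal R\psi\|^2\le r^2. \qquad∎$$

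**Lemma A.3.** Let $\mu,\nu$ be $U(1)$-valued 2-cocycles on a finite group $K$. Suppose there are complex numbers $\zeta_g$ with $|\overline{\zeta_{gh}}\zeta_g\zeta_h\mu(g,h)-\nu(g,h)|\le1/10$ for all $g,h$. Then $\mu$ and $\nu$ are cohomologous.

*Proof.* No $\zeta_g$ vanishes. Multiply $\mu\bar\nu$ by the coboundary of $\zeta/|\zeta|$. The resulting cocycle has arguments less than $\pi/4$ in modulus, so these arguments form a real 2-cocycle. A real 2-cocycle on a finite group is a coboundary. ∎
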